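\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1: #2.}\par\nobreak\smallskip\noindent}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ind}{\operatorname{ind}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

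\title{Invertibility, cyclicity and index in little Bloch spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Limani recently found a function $F$ such that $F$ and $1/F$ lie in the little Bloch space $\B_0$ and generate a shift-invariant subspace of index two. We construct infinitely many reciprocal pairs such that any $N$ of the functions involved, $1\le N\le\infty$, generate a subspace of index $N$. These functions may grow arbitrarily slowly, and all their integer powers lie in $\B_0$. We also construct a non-cyclic singular inner function with all integer powers in $\B_0$. Both results hold in the weighted spaces $\B_0(w)$ whenever $\int_0^1w(t)^2\,dt/t$ diverges. When the integral converges, we prove Limani's conjecture that every invertible function is cyclic, and show that every non-zero invariant subspace has index one.
\end{abstract}
\maketitle

\section{Introduction}

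\subsection{Background on invertible non-cyclic functions}
Consider a Banach space $X$ of analytic functions in the unit disc $\D$ which contains the polynomials as a dense subset, and on which multiplication by $z$ is bounded. For a family $\mathcal F\subset X$, we write $[\mathcal F]$ for the smallest closed shift-invariant subspace containing $\mathcal F$. An element $F$ is \emph{cyclic} if $[F]=X$, and \emph{invertible} if $1/F\in X$. The \emph{index} of a closed invariant subspace $\M$ is $\ind\M=\dim\M/z\M$.

In the Hardy space $H^2$, Beurling's theorem shows that invertible functions are cyclic and that non-zero invariant subspaces have index one. Both statements remain true in the Dirichlet space, by theorems of Brown \cite{Br} and of Richter and Shields \cite{RS}, and both fail in the Bergman spaces. Invertible non-cyclic Bergman functions were constructed by Borichev and Hedenmalm \cite{BH}. For Bergman spaces with rapidly decreasing weights, Borichev, Hedenmalm and Volberg \cite{BHV} obtained subspaces of every index with invertible generators. These examples have nearly maximal growth, and in the Bergman space $A^p$ some extremality is unavoidable: an invertible element which lies in $A^{p+\eps}$ for some $\eps>0$ is cyclic \cite{BK}.

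In the Bloch space $\B$, Limani and Nicolau \cite{LN} answered a question from \cite{AFS} by finding an invertible function which is not weak-star cyclic. Their example does not lie in the little Bloch space $\B_0$. In a separate theorem, which does not assert invertibility, they showed that a non-cyclic singular inner function may decay arbitrarily slowly. Biehler \cite{Bi} obtained subspaces of $\B_0$ of every index, generated by lacunary series of nearly maximal growth. The result closest to ours is the following theorem of Limani \cite[Theorem~1.1]{Li}:
\begin{equation}\label{limani}
 \text{there exists $F$ with $F,F^{-1}\in\B_0$ and $\ind[F,F^{-1}]=2$.}
\end{equation}
Here too, the square means of $F$ on suitable circles are almost as large as the space permits.

\subsection{Main results in weighted little Bloch spaces}
We use the same class of weights as \cite{Li}. Throughout, $w:(0,1]\to(0,1]$ is a nondecreasing function, and $0<\delta<1$ is a number for which $w(t)/t^{1-\delta}$ is nonincreasing. The space $\B_0(w)$ consists of the analytic functions $g$ with $(1-|z|)|g'(z)|=o(w(1-|z|))$ as $|z|\to1$, and carries the norm
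\[
 \|g\|=|g(0)|+\sup_{z\in\D}\frac{(1-|z|)|g'(z)|}{w(1-|z|)}.
\]
The choice $w=1$ gives $\B_0$. Put
\[
 I(w)=\int_0^1w(t)^2\,\frac{dt}{t}.
\]
Limani indicates how \eqref{limani} extends to $\B_0(w)$ when $I(w)=\infty$, and conjectures that every invertible function is cyclic when $I(w)<\infty$, see \cite[Section~1.2]{Li}.

In the next two theorems, $V:[0,1)\to[1,\infty)$ is any prescribed function with $V(r)\to\infty$ as $r\to1$.

\begin{thm}\label{THM:index}
If $I(w)=\infty$, then there are zero-free analytic functions $F_1,F_2,\ldots$ in $\D$ with the following properties.
\begin{enumerate}
 \item[(i)] $F_k^n\in\B_0(w)$ for all $k\ge1$ and all $n\in\Z$.
 \item[(ii)] For $1\le N\le\infty$, any $N$ terms of the sequence $F_1,F_1^{-1},F_2,F_2^{-1},\ldots$ generate an invariant subspace of $\B_0(w)$ of index $N$.
 \item[(iii)] $|F_k(z)|+|F_k(z)|^{-1}=O(V(|z|))$ for each $k$.
\end{enumerate}
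\end{thm}

For $w=1$, the single pair $F_1,F_1^{-1}$ recovers \eqref{limani}. Part (iii) shows that large growth is not needed for this phenomenon, and part (i) shows that control of higher powers does not restore cyclicity, as it does in $A^p$. For non-cyclicity alone, the function may even be bounded.

\begin{thm}\label{THM:inner}
If $I(w)=\infty$, then there is a non-constant singular inner function $S$ such that $S^n\in\B_0(w)$ for all $n\in\Z$, $|S(z)|^{-1}=O(V(|z|))$, and
\[
 [S]\cap H^\infty\subset SH^\infty.
\]
In particular, $S$ is invertible and non-cyclic in $\B_0(w)$.
\end{thm}

The displayed inclusion is called the permanence property in \cite{LN}. The growth bounds in both theorems are best possible, because a function in $\B_0(w)$ with bounded reciprocal is cyclic, by Lemma~\ref{LEM:BS}. The same lemma shows that $1/S$ is cyclic, although $S$ is not.

Our third theorem proves Limani's conjecture, together with its counterpart for the index.

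\begin{thm}\label{THM:dini}
If $I(w)<\infty$, then every invertible function in $\B_0(w)$ is cyclic, and every non-zero closed invariant subspace of $\B_0(w)$ has index one.
\end{thm}

Together, the three theorems give an exact threshold.

\begin{cor}
The following statements are equivalent:
\begin{enumerate}
 \item[(a)] $I(w)<\infty$,
 \item[(b)] every invertible function in $\B_0(w)$ is cyclic,
 \item[(c)] every bounded invertible function in $\B_0(w)$ is cyclic,
 \item[(d)] every non-zero closed invariant subspace of $\B_0(w)$ has index one.
\end{enumerate}
\end{cor}

For $w(t)\asymp\log^{-s}(e/t)$, these statements hold precisely when $s>1/2$.

\subsection{Outline of the proofs}
All our examples come from compositions $G=\chi\circ H$. Here $H$ maps $\D$ into the right half-plane $\HH$, and $\chi$ is a universal covering map from $\HH$ onto a domain with countably many punctures. The argument has three parts.
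\begin{enumerate}
 \item[(i)] \emph{Two criteria.} Follow a Brownian path until $|G|$ reaches a new level. Suppose that functions in the unit ball of $\B_0(w)$ change by a controlled amount during this time. If $h=pG$ is such a function and $p$ is large, then $p$ must increase when $G$ decreases, and this conflicts with a maximum principle for $p$. Section~\ref{SEC:criteria} turns this conflict into criteria for non-cyclicity and for large index.
 \item[(ii)] \emph{A construction.} In Section~\ref{SEC:construction}, $H$ is the Herglotz integral of a Riesz product. We bound the time that $G$ needs to change level, uniformly in the amplitudes of the product. This uniformity allows us to choose the amplitudes afterwards. The punctures are chosen in Section~\ref{SEC:proofs}, and their density controls the powers and the growth.
 \item[(iii)] \emph{A truncation.} When $I(w)<\infty$, a $\bar\partial$-equation yields multipliers that make given functions bounded while keeping their norms under control. This leads to Theorem~\ref{THM:dini} in Section~\ref{SEC:dini}.
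\end{enumerate}

\medskip\noindent\textbf{Notation.}
From now on $X=\B_0(w)$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ denote inequalities up to constant factors. We use the following elementary facts. The polynomials are dense in $X$. Elements of $X$ grow at most logarithmically, while $w(t)\ge w(1)t^{1-\delta}$. Hence a function analytic near $\cD$ multiplies $X$, with multiplier norm controlled by its $C^1(\cD)$ norm, and $(g-g(0))/z\in X$ for $g\in X$. In particular the shift is bounded below. Finally, a bounded sequence in $X$ that converges pointwise to an element of $X$ converges weakly, since the norm embeds $X$ in $\C\oplus C_0(\D)$.

\subsection{Origins of the methods}
Computing the index through the functionals $\sum p_jf_j\mapsto p_i(0)$ goes back to Richter \cite{Ri} and Borichev \cite{Bo}. Polynomial factors are controlled by harmonic measure in \cite{BH}, and the device of bounding a weighted supremum in terms of itself is taken from \cite{Li}. Covering maps were used against cyclicity in \cite{LN}. Inner functions with small hyperbolic derivative, and their relation to the integral $I(w)$, are due to Aleksandrov, Anderson and Nicolau \cite{AAN} and to Smith \cite{Sm}. Composing such functions with covering maps is a known way of producing elements of $\B_0$. We also need a lower bound for the hyperbolic derivative, and obtain it from classical Riesz products. Lemma~\ref{LEM:BS} adapts an argument of Brown and Shields \cite{BS}, and the plan of Section~\ref{SEC:dini} follows the use of bounded truncations in the Dirichlet space \cite{RS,Br}.

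\section{Two sufficient conditions}\label{SEC:criteria}

\subsection{Gauges and a maximum principle}
Let $B_t$ be planar Brownian motion, killed on $\T$. We write $\PP_z$ and $\EE_z$ when it starts at $z\in\D$. If $p$ is a polynomial and $\tau$ is a stopping time that precedes the killing, then subharmonicity and optional stopping give
\begin{equation}\label{submean}
 \log|p(z)|\le\EE_z\log|p(B_\tau)|.
\end{equation}
Call a domain $Y\subset\C$ \emph{admissible} if $\cD\setminus Y$ is countably infinite, and put
\[
 \ell(u)=\log\frac{6}{\dist(u,\cD\setminus Y)}>1,\qquad u\in\cD\cap Y.
\]
For an analytic map $G:\D\to Y$, let $\tau_G$ be the first time at which $|G(B_t)|=1$, with $\tau_G=\infty$ if the path is killed before this happens.

\begin{defn}
Let $Y$ be admissible, let $G:\D\to Y$ be analytic, and let $\eps>0$. A function $W:\D\to[0,\infty)$, radial and nondecreasing in $|z|$, is an \emph{$\eps$-gauge} for $G$ if the following conditions hold whenever $|G(z)|<1$.
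\begin{enumerate}
 \item[(G1)] We have $\PP_z(\tau_G<\infty)=1$, and $W^*=\sup_{t\le\tau_G}W(B_t)$ satisfies
 \[
  \EE_zW^*\le W(z)+\eps\,\ell(G(z)).
 \]
 \item[(G2)] For every $h\in X$ with $\|h\|\le1$ and every stopping time $\tau\le\tau_G$,
 \[
  \PP_z\bigl(|h(B_\tau)-h(z)|>e^{W(z)}\bigr)\le\eps\,\ell(G(z)).
 \]
\end{enumerate}
\end{defn}

\begin{lemma}[Maximum principle]\label{LEM:max}
Let $W$ be an $\eps$-gauge for $G$, and let $|G(z)|<1$. Suppose that almost every path from $z$ meets a relatively closed set $\Gamma\subset\D$ no later than $\tau_G$. If a polynomial $p$ satisfies $|p|\le me^W$ on $\Gamma$, then
\[
 |p(z)|\le m\,e^{W(z)+\eps\ell(G(z))}.
\]
\end{lemma}

\begin{proof}
At the hitting time $\tau$ of $\Gamma$ we have $|p(B_\tau)|\le me^{W^*}$. Apply \eqref{submean} and (G1).
\end{proof}

In the rest of this section, $E$ is a countably infinite compact set with
\begin{equation}\label{setE}
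 0\in E\subset\{|u|\le1/8\}.
\end{equation}
Recall that a domain stays connected when a countable closed set is removed.

\subsection{An obstruction to cyclicity for bounded functions}

\begin{prop}\label{PROP:bounded}
Let $Y=2\D\setminus E$. If $G:\D\to Y$ belongs to $X$ and has a $\frac1{100}$-gauge $W$, then $[G]\cap H^\infty\subset GH^\infty$.
\end{prop}

\begin{proof}
Put $\Gamma=\{z\in\D:|G(z)|=1/2\}$. For $1/4\le|u|\le1$ we have $\ell(u)\le\log48$, and hence $\ell(u)/100<1/25$.

\step{1}{Bounding polynomial factors on a level set}
Let $p$ be a polynomial such that $h=pG$ has norm at most one. We claim that
\begin{equation}\label{levelbound}
 |p|\le8e^W\quad\text{on }\Gamma.
\end{equation}
The number $m=\sup_\Gamma|p|e^{-W}$ is finite. Start the path at $z\in\Gamma$, and let $\tau\le\tau_G$ be the first time at which $|G|$ equals $1/4$ or $1$. Since $\log|G|$ is harmonic, the value $1/4$ occurs with probability $1/2$. By (G1) and Markov's inequality, $W^*>W(z)+1/4$ has probability at most $4/25$. The event in (G2) has probability at most $1/25$. Consequently there is a point $z'\in\D$ with
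\[
 |G(z')|=\tfrac14,\qquad W(z')\le W(z)+\tfrac14,\qquad|h(z')-h(z)|\le e^{W(z)}.
\]
Lemma~\ref{LEM:max} gives $|p(z')|\le me^{W(z')+1/25}\le\frac32me^{W(z)}$. Therefore
\[
 \tfrac12|p(z)|=|h(z)|\le\tfrac14|p(z')|+e^{W(z)}\le\bigl(\tfrac38m+1\bigr)e^{W(z)}.
\]
Taking the supremum over $\Gamma$, we get $m\le\frac34m+2$, which proves \eqref{levelbound}.

\step{2}{Passing to the closure}
Suppose that $p_nG\to g$ in $X$, where the $p_n$ are polynomials and $0\ne g\in H^\infty$. Then $p_n\to g/G$ pointwise. Let $|G(z)|<1/2$, and let $\tau\le\tau_G$ be the hitting time of $\Gamma$. By \eqref{levelbound}, the variables $\log|p_n(B_\tau)|$ have a common integrable majorant of the form $C+W^*$. Thus \eqref{submean} and Fatou's lemma yield
\[
 \log\Bigl|\frac{g(z)}{G(z)}\Bigr|\le\EE_z\log\Bigl|\frac{g(B_\tau)}{G(B_\tau)}\Bigr|\le\log(2\|g\|_\infty).
\]
The same bound is obvious where $|G|\ge1/2$, so $g/G\in H^\infty$.
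\end{proof}

\subsection{A criterion for arbitrary index}
Fix $0<\rho<1/200$ such that the circle $|u|=\rho$ misses $E$, and set
\begin{equation}\label{omega}
 \Omega=\C\setminus(\Z+E),\qquad Y=\{\rho/u:u\in\Omega\}.
\end{equation}
The domain $\Omega$ is invariant under integer translations, and $Y$ is admissible. Write $\nu_j=16^j$ for $j\ge1$.

\begin{prop}\label{PROP:index}
There is $\eps>0$, depending only on $E$ and $\rho$, with the following property. Let $f:\D\to\Omega$ be analytic with $f(0)=1/2$. Suppose that the maps
\[
 G_\nu=\frac{\rho}{f-\nu}:\D\to Y,\qquad\nu\in\Z,
\]
belong to $X$ and have a common $\eps$-gauge $W$. Then the functions
\begin{equation}\label{defF}
 F_k=\frac{f-\nu_{2k}}{f-\nu_{2k-1}},\qquad k\ge1,
\end{equation}
satisfy part {\rm(ii)} of Theorem~\ref{THM:index}.
\end{prop}

\begin{proof}
Let $d\in(0,\rho]$ be the distance from $\Z+E$ to the union of the circles $|u|=\rho$ and $|u|=1/2$. Suppose that $|x|\ge1/2$ and $\dist(x,\Z+E)\ge d$. For non-zero $y\in\Z+E$,
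\[
 \Bigl|\frac\rho x-\frac\rho y\Bigr|\ge\frac{\rho|x-y|}{|x|(|x|+|x-y|)}\ge\frac{\rho d}{2|x|^2},
\]
and $|\rho/x|$ has the same lower bound. Hence $\ell(\rho/x)\le\log(12|x|^2/(\rho d))$. We may therefore fix $\eps$ so that, for every integer $n\ge1$,
\begin{equation}\label{choiceeps}
 \eps\,\ell(\rho/x)\le n/2\quad\text{if }\ \tfrac12\le|x|\le16^n\text{ and }\dist(x,\Z+E)\ge d.
\end{equation}

Let $i\mapsto i'$ interchange $2k-1$ and $2k$ for every $k$, and put
\[
 R_i=\frac1{f-\nu_i}+\frac1{\nu_i-\nu_{i'}}=\frac1{\nu_i-\nu_{i'}}\cdot\frac{f-\nu_{i'}}{f-\nu_i}\in X.
\]
Up to non-zero constant factors, $R_1,R_2,\ldots$ is the sequence $F_1,F_1^{-1},\ldots$. Consider a finite sum $h=\sum_ip_iR_i$ with polynomial coefficients and $\|h\|\le1$. Define
\[
 \Gamma_i=\{|f-\nu_i|=\tfrac12\},\qquad\Gamma_i'=\{|f-\nu_i|=\rho\},\qquad m_i=\sup_{\Gamma_i}|p_i|e^{-W}<\infty.
\]
These level sets are non-empty, by (G1) at the origin. Choose $j$ for which $4^{-j}m_j$ is largest.

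\step{1}{Estimates near the $j$th pole}
Let $z\in\Gamma_j\cup\Gamma_j'$ and $i\ne j$. A path from $z$ meets $\Gamma_i$ before $|G_{\nu_i}|$ reaches $1$. Lemma~\ref{LEM:max} and \eqref{choiceeps}, with $n=i+j$, give
\[
 |p_i(z)|\le2^{i+j}m_ie^{W(z)}\le2^{i+j}4^{i-j}m_je^{W(z)}.
\]
Since $|\nu_i-\nu_l|\ge\frac{15}{16}16^i$ for $l\ne i$, we also have $|R_i(z)|\le3\cdot16^{-i}$. Summing over $i$,
\begin{equation}\label{others}
 \sum_{i\ne j}|p_iR_i|\le3m_je^W\quad\text{on }\Gamma_j\cup\Gamma_j'.
\end{equation}
As $|R_j|\le3$ on $\Gamma_j$, it follows that
\begin{equation}\label{hbound}
 |h|\le6m_je^W\quad\text{on }\Gamma_j.
\end{equation}
Next, a path from a point of $\Gamma_j'$ must cross $\Gamma_j$ before $f$ comes within distance $\rho$ of $\nu_j+1$. Lemma~\ref{LEM:max} for the map $G_{\nu_j+1}$, and \eqref{choiceeps} with $n=1$, therefore give
\begin{equation}\label{apriori}
 |p_j|\le2m_je^W\quad\text{on }\Gamma_j'.
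\end{equation}

\step{2}{The bound $m_j\le1$}
Assume that $m_j>1$. Start the path at $z\in\Gamma_j$, and let $Z$ be its first point on $\Gamma_j'$. We use (G1) and (G2) for $G_{\nu_j}$, noting that $\eps\ell(G_{\nu_j}(z))\le1/2$. By (G2) and \eqref{hbound}, we have $|h(Z)|\le7m_je^{W^*}$ with probability at least $1/2$. Since $|R_j(Z)|\ge1/(2\rho)$, \eqref{others} shows that on this event
\[
 |p_j(Z)|\le20\rho\,m_je^{W^*}.
\]
On its complement, \eqref{apriori} still gives $|p_j(Z)|\le2m_je^{W^*}$. By \eqref{submean} and (G1),
\[
 \log|p_j(z)|\le\log(2m_j)+W(z)+\tfrac12+\tfrac12\log(10\rho).
\]
Taking the supremum over $\Gamma_j$ leads to $m_j\le4\sqrt{10\rho}\,m_j<m_j$, a contradiction.

\step{3}{Computing the index}
By Step~2 and the choice of $j$, we have $m_i\le4^i$ for every $i$. Apply Lemma~\ref{LEM:max} at the origin to $G_{\nu_i}$, and use \eqref{choiceeps} with $n=i$. By homogeneity, we obtain
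\[
 |p_i(0)|\le8^ie^{W(0)}\Bigl\|\sum_lp_lR_l\Bigr\|,
\]
whatever the number of terms in the sum. Now let $\M=[R_i:i\in J]$, where $J$ is finite or infinite. For $i\in J$, the rule $\sum_{l\in J}p_lR_l\mapsto p_i(0)$ defines a bounded functional on $\M$. It vanishes on $z\M$ and at $R_l$ for $l\ne i$, and it equals $1$ at $R_i$. Thus the $R_i$, $i\in J$, are linearly independent modulo $z\M$. If $J$ is finite, they also span $\M/z\M$, because $z\M$ is closed.
\end{proof}

\section{Constructing the map \texorpdfstring{$H$}{H}}\label{SEC:construction}

\subsection{Riesz products and the hyperbolic derivative}
Let $q\ge4$ be an integer, to be fixed in the next lemma. Call a sequence $(a_k)_{k\ge1}$ \emph{regular} if
\[
 0<a_k\le\tfrac12,\qquad a_{k+1}\le a_k\le2q^{1-\delta}a_{k+1},\qquad\sum_ka_k^2=\infty.
\]
We write $y=y(z)=\log(1/|z|)$. In this section, implied constants depend only on $\delta$.

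\begin{lemma}\label{LEM:riesz}
There is $q=q(\delta)$ such that every regular sequence admits an analytic map $H:\D\to\HH$ with $H(0)=1$ and, for all $n\ge1$,
\begin{align}
 \frac{|H'(z)|}{\Re H(z)}&\lesssim a_nq^n\qquad\text{if }q^{-n}\le y\le q^{1-n},\label{upper}\\
 \frac{|H'(z)|}{\Re H(z)}&\gtrsim a_nq^n\qquad\text{if }q^{-n}\le y\le2q^{-n}.\label{lower}
\end{align}
\end{lemma}

\begin{proof}
Write $z=e^{ix}$ with $x=\theta+iy$, and set
\[
 \Pi_k(x)=\prod_{j=1}^k(1+a_j\cos q^jx),\qquad g_k(x)=a_ke^{iq^kx}\Pi_{k-1}(x),\qquad H(z)=1+\sum_{k\ge1}g_k(x),
\]
where $\Pi_0=1$. The degree of $\Pi_{k-1}$ is at most $2q^{k-1}$, so $g_k$ is a polynomial in $z$ vanishing at the origin. For real $x$, the real part of $1+g_1+\dots+g_n$ is $\Pi_n>0$.

\step{1}{The individual terms}
Fix $\theta$ and put $b_k=a_kq^k\Pi_{k-1}(\theta)$. Since $a_j\le1/2$, the Taylor coefficients of
\[
 \xi\longmapsto\frac{1+a_j\cos q^j(\theta+\xi)}{1+a_j\cos q^j\theta}
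\]
are bounded in modulus by those of $\exp(q^j\xi)$. Hence $P_k(\xi)=\Pi_{k-1}(\theta+\xi)/\Pi_{k-1}(\theta)$ satisfies
\[
 |P_k(iy)-1|\le e^{2q^{k-1}y}-1,\qquad|P_k'(iy)|\le2q^{k-1}e^{2q^{k-1}y}.
\]
As $g_k(x)=q^{-k}b_ke^{iq^kx}P_k(x-\theta)$, we obtain for all $y\ge0$
\begin{equation}\label{terms}
 |g_k(x)|\le q^{-k}b_ke^{-q^ky/2},\qquad|g_k'(x)|\le2b_ke^{-q^ky/2}.
\end{equation}
If $q$ is large and $q^ky\le2$, we also get
\begin{equation}\label{termlower}
 |g_k'(x)|\ge b_ke^{-2}\bigl(2-(1+2/q)e^{4/q}\bigr)\ge b_k/10.
\end{equation}
Since $b_k\le(2q)^k$, the series for $H$ converges locally uniformly in $\D$. Its partial sums have positive real part and $H(0)=1$, so $H$ maps $\D$ into $\HH$.

\step{2}{One term dominates at each scale}
Regularity gives $q^\delta/4\le b_{k+1}/b_k\le2q$. We fix $q=q(\delta)$ so large that \eqref{termlower} holds and
\begin{equation}\label{dominate}
 \sum_{k<n}b_k+\sum_{k>n}b_ke^{-q^{k-n}/2}
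 \le b_n\sum_{l\ge1}\bigl((4q^{-\delta})^l+(2q)^le^{-q^l/2}\bigr)\le\frac{b_n}{100}.
\end{equation}
Then $|zH'(z)|=|\sum_kg_k'(x)|$ is at most $3b_n$ for $y\ge q^{-n}$, and at least $b_n/20$ for $q^{-n}\le y\le2q^{-n}$. At $y=q^{-n}$, \eqref{terms} and \eqref{dominate} give
\[
 |\Re H(z)-\Pi_{n-1}(\theta)|\le\sum_{k<n}|g_k(x)-g_k(\theta)|+\sum_{k\ge n}|g_k(x)|\le q^{-n}b_n\le\tfrac12\Pi_{n-1}(\theta).
\]
By Harnack's inequality, $\Re H(z)\asymp\Pi_{n-1}(\theta)$ for $q^{-n}\le y\le q^{1-n}$. In this range $|z|\ge1/e$, and both estimates follow.
\end{proof}

\subsection{A uniform exit estimate}
Given a regular sequence, put $T_0=0$ and
\[
 T_n=\sum_{k\le n}a_k^2,\qquad r_n=\exp(-q^{-n}),\qquad n\ge1.
\]
For $z\in\D$, let $n(z)$ be the least $n\ge1$ with $|z|\le r_n$, and define $T(z)=T_{n(z)}$. This function tends to infinity as $|z|\to1$, and serves as a clock.

\begin{lemma}\label{LEM:exit}
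Let $Y$ be admissible. There is a nonincreasing function $\eta:[0,\infty)\to[0,1]$, depending only on $Y$ and $\delta$ and tending to zero at infinity, with the following property. Let $H$ be associated with any regular sequence, let $\chi:\HH\to Y$ be any universal covering map, and put $G=\chi\circ H$. If $|G(z)|<1$, then $T^*=\sup_{t\le\tau_G}T(B_t)$ satisfies
\[
 \PP_z\bigl(T^*\ge T(z)+s\bigr)\le\ell(G(z))\,\eta(s),\qquad s\ge0.
\]
In particular, $\tau_G<\infty$ almost surely.
\end{lemma}

\begin{proof}
The last assertion follows from the estimate, since $T^*=\infty$ when $\tau_G=\infty$. Let $\lambda$ be the density of the hyperbolic metric of $Y$, normalized so that $\lambda(G)|G'|=|H'|/\Re H$. Write $n=n(z)$.

\step{1}{Two auxiliary functions}
Enumerate $\cD\setminus Y$ as $x_1,x_2,\ldots$, and consider the Evans potential
\[
 \sigma(u)=\sum_{i\ge1}2^{-i}\log\frac2{|u-x_i|}.
\]
It is harmonic in $Y$, and $\sigma\le\ell$ on $\cD\cap Y$. On $\cD$ it is non-negative, lower semicontinuous, and infinite at each $x_i$. Hence $K_m=\{u\in\cD:\sigma(u)\le m\}$ is a compact subset of $Y$ for every $m\ge1$.

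Fix a smooth probability density $\beta$ supported in $[1,2]$, and let $\psi(x)=\int(1-x/s)_+\beta(s)\,ds$ for $x\ge0$. Then $\psi(x)\ge(1-x)_+$, $\psi$ vanishes on $[2,\infty)$, and $\psi''$ is bounded and supported in $[1,2]$. The function
\[
 v(\zeta)=\sum_{k>n}a_k^2\,\psi(q^ky(\zeta))
\]
is smooth and non-negative in $\D$, and vanishes for $|\zeta|\le r_n$. Its Laplacian is supported in the disjoint annuli $q^{-k}\le y\le2q^{-k}$, and is $O(a_k^2q^{2k})$ on the $k$th one. By \eqref{lower}, $\Delta v\lesssim\lambda(G)^2|G'|^2$. As $\lambda$ is bounded on $K_m$, there is $A_m>0$, depending only on $Y$, $\delta$ and $m$, such that
\begin{equation}\label{laplace}
 \Delta v\le A_m\Delta|G|^2\quad\text{on }G^{-1}(K_m).
\end{equation}

\step{2}{Optional stopping}
Let $s>1$, and let $N$ be the least index with $T_N\ge T_n+s$. Since $a_k^2\le1/4$, we have $N-1>n$, and on the circle $|\zeta|=r_{N-1}$,
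\[
 v(\zeta)\ge\sum_{n<k<N}a_k^2(1-q^{k-N+1})\ge T_{N-1}-T_n-\tfrac12\ge s-1.
\]
Let $m\ge1$ satisfy $m>\sigma(G(z))$, and let $\vartheta$ be the exit time from the open set
\[
 U=\{\zeta:|\zeta|<r_{N-1},\ |G(\zeta)|<1,\ \sigma(G(\zeta))<m\},
\]
which contains $z$. The function $\sigma\circ G$ is harmonic, and $v-A_m|G|^2$ is superharmonic in $U$ by \eqref{laplace}. Therefore
\[
 \EE_z\sigma(G(B_\vartheta))=\sigma(G(z))\le\ell(G(z)),\qquad\EE_zv(B_\vartheta)\le A_m.
\]
If $T^*\ge T_n+s$, the path reaches the circle $|\zeta|=r_{N-1}$ strictly before $\tau_G$. In that case $\vartheta<\tau_G$, so either $\sigma(G(B_\vartheta))=m$ or $v(B_\vartheta)\ge s-1$. Markov's inequality and $\ell>1$ give
\[
 \PP_z(T^*\ge T_n+s)\le\ell(G(z))\Bigl(\frac1m+\frac{A_m}{s-1}\Bigr).
\]
This bound holds trivially when $m\le\sigma(G(z))$. We may thus take $\eta(s)=1$ for $s\le1$, and
\[
 \eta(s)=\min\Bigl\{1,\ \inf_{m\ge1}\Bigl(\frac1m+\frac{A_m}{s-1}\Bigr)\Bigr\},\qquad s>1.\qedhere
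\]
\end{proof}

\subsection{Choosing the amplitudes}
Membership in $X$ calls for $a_k=o(w(q^{-k}))$. Because $\eta$ does not depend on the amplitudes, we can use it to decide how slowly this ratio should tend to zero.

\begin{prop}\label{PROP:gauge}
Suppose that $I(w)=\infty$. Let $Y$ be admissible and let $\eps>0$. There is a regular sequence whose map $H$ satisfies
\begin{equation}\label{little}
 (1-|z|)\frac{|H'(z)|}{\Re H(z)}=o(w(1-|z|)),\qquad|z|\to1,
\end{equation}
and a function $W$ which is an $\eps$-gauge for $\chi\circ H$, for every universal covering map $\chi:\HH\to Y$.
\end{prop}

\begin{proof}
Let $\eta$ be given by Lemma~\ref{LEM:exit}. Choose $s_m\ge2^m$ with $s_m^{-1}\int_0^{s_m}\eta(s)\,ds\le\eps2^{-m}$, and put
\[
 \phi(s)=\sum_{m\ge1}\min(1,s/s_m),\qquad s\ge0.
\]
This function is nondecreasing, subadditive and unbounded, with Lipschitz constant at most one.

\step{1}{The amplitudes}
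Define recursively
\[
 a_k=\tfrac12w(q^{-k})e^{-\phi(T_{k-1})},\qquad k\ge1.
\]
Then $a_k\le1/2$ and $1\le a_k/a_{k+1}\le q^{1-\delta}e^{1/4}$. Since $I(w)=\infty$, we have $\sum_kw(q^{-k})^2=\infty$. If $T_k$ were bounded, then $a_k/w(q^{-k})$ would be bounded below, which would force $T_k\to\infty$. So $T_k\to\infty$, the sequence is regular, and $a_k=o(w(q^{-k}))$. For $q^{-k}\le y\le q^{1-k}$ we have $q^{-k}/2\le1-|z|\le q^{1-k}$, and hence $w(1-|z|)\ge w(q^{-k})/2$. Thus \eqref{little} follows from \eqref{upper}.

\step{2}{Condition {\rm(G1)}}
Let $W=\phi\circ T+C_0$, where the constant $C_0\ge0$ will be fixed in Step~3. Let $G=\chi\circ H$ and $|G(z)|<1$. By subadditivity and Lemma~\ref{LEM:exit},
\[
 \EE_zW^*-W(z)\le\EE_z\phi(T^*-T(z))
 =\sum_{m\ge1}\frac1{s_m}\int_0^{s_m}\PP_z(T^*\ge T(z)+s)\,ds\le\eps\,\ell(G(z)).
\]

\step{3}{Condition {\rm(G2)}}
Fix $s>1$ with $\eta(s)\le\eps/2$. Write $n=n(z)$, and let $N$ be the least index with $T_N\ge T_n+s$, so that $T_N\le T_n+s+1$. Put
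\[
 Q(\zeta)=|\zeta|^2+\sum_{k\le N}a_k^2|\zeta|^{2q^k}.
\]
Let $\|h\|\le1$. For $r_{k-1}<|\zeta|\le r_k$ and $2\le k\le N$,
\[
 |h'(\zeta)|\le2q^kw(q^{-k})\le4a_kq^ke^{\phi(T_N)},\qquad\Delta Q(\zeta)\ge4e^{-2q}a_k^2q^{2k}.
\]
For $|\zeta|\le r_1$ we have $|h'|\le2q$ and $\Delta Q\ge4$. Hence $|h-h(z)|^2-Ce^{2\phi(T_N)}Q$ is superharmonic in $r_N\D$, for some $C=C(\delta)$. Moreover $1-|z|^{2q^k}\le2q^{k-n+1}$ for $k<n$, so that
\[
 \sup_\D Q-Q(z)\le1+\tfrac54+T_N-T_n\le s+4.
\]
Let $\vartheta$ be the exit time from $r_N\D$, and let $\tau\le\tau_G$. Optional stopping gives
\[
 \EE_z|h(B_{\tau\wedge\vartheta})-h(z)|^2\le C(s+4)e^{2\phi(T_N)}\le C(s+4)e^{2(s+1)-2C_0}e^{2W(z)}.
\]
Choose $C_0$, depending only on $\delta$, $s$ and $\eps$, so that the right-hand side is at most $\frac\eps2e^{2W(z)}$. The event $\vartheta<\tau$ implies $T^*\ge T_N$, and so has probability at most $\frac\eps2\ell(G(z))$. Chebyshev's inequality now yields (G2).
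\end{proof}

\section{Proofs of Theorems \ref{THM:index} and \ref{THM:inner}}\label{SEC:proofs}

\subsection{The choice of the punctures}
The objects are chosen in the order
\[
 V\ \longrightarrow\ E\ \longrightarrow\ (Y,\eps)\ \longrightarrow\ (H,W).
\]
Only the first of these choices remains to be described.

\begin{lemma}\label{LEM:punctures}
Given $V$, there is a countably infinite compact set $E$ satisfying \eqref{setE} with the following property. If $\chi:\HH\to\C\setminus E$ and $H:\D\to\HH$ are analytic, and $H$ satisfies \eqref{little}, then $g=1/(\chi\circ H)$ satisfies $g^n\in X$ for all $n\ge1$, and $|g(z)|=O(V(|z|))$.
\end{lemma}

\begin{proof}
Let $\Psi(x)=e^x+\sup\{(1-r)^{-1}:V(r)\le x\}$ for $x\ge0$, an empty supremum being zero. This function is finite and nondecreasing, and $\Psi(V(r))\ge(1-r)^{-1}$. Choose a locally finite set $\Lambda\subset\{|u|\ge8\}$ such that
\[
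 \dist(u,\Lambda)\le1/\Psi(|u|+1),\qquad|u|\ge8,
\]
and put $E=\{0\}\cup\{1/u:u\in\Lambda\}$. Then $\kappa=1/\chi$ omits $\Lambda$.

By Bloch's theorem, the image under $\kappa$ of a disc in $\HH$ with centre $\zeta$ and radius $r$ contains a disc of radius $cr|\kappa'(\zeta)|$, where $c>0$ is absolute. An open disc that misses $\Lambda$ has radius at most $9$, so $|\kappa'(\zeta)|\lesssim1/\Re\zeta$. Thus, for a small absolute constant $c'$, the disc with centre $\zeta$ and radius $c'\Re\zeta$ is mapped into the disc with centre $\kappa(\zeta)$ and radius $1$. When $|\kappa(\zeta)|\ge9$, Bloch's theorem on this smaller disc gives
\[
 \Psi(|\kappa(\zeta)|)\,|\kappa'(\zeta)|\lesssim1/\Re\zeta.
\]
With an additional factor $\Psi(9)$, this holds throughout $\HH$. It follows that
\begin{equation}\label{speed}
 \Psi(|g|)\,|g'|\lesssim|H'|/\Re H.
\end{equation}
Since $\Psi(x)\ge e^x$, \eqref{little} and \eqref{speed} show that $g^n\in X$ for all $n\ge1$. The Schwarz--Pick lemma bounds the right-hand side of \eqref{speed} by $2/(1-|z|^2)$. Integrating along a radius, we get
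\[
 \int_{|g(0)|}^{|g(z)|}\Psi(x)\,dx\lesssim\log\frac e{1-|z|}.
\]
If $V(|z|)\ge|g(0)|$ and $|g(z)|\ge V(|z|)+1$, then the left-hand side is at least $(1-|z|)^{-1}$. Hence $|g(z)|<V(|z|)+1$ when $|z|$ is close to $1$.
\end{proof}

\subsection{Completing the proofs}
Let $E$ be the set provided by Lemma~\ref{LEM:punctures}.

\begin{proof}[Proof of Theorem~\ref{THM:index}]
Take $\rho$, $\Omega$ and $Y$ as in \eqref{omega}, take $\eps$ from Proposition~\ref{PROP:index}, and then take $H$ and $W$ from Proposition~\ref{PROP:gauge}. Let $\chi:\HH\to\Omega$ be a universal covering map with $\chi(1)=1/2$, and put $f=\chi\circ H$.

For every $\nu\in\Z$, the map $\rho/(\chi-\nu)$ is a universal covering of $Y$. Thus $W$ is a common $\eps$-gauge for the maps $G_\nu=\rho/(f-\nu)$. Since $\chi-\nu$ omits $E$, Lemma~\ref{LEM:punctures} shows that all positive powers of $G_\nu$ lie in $X$, and that $G_\nu(z)=O(V(|z|))$. Proposition~\ref{PROP:index} now gives (ii) for the functions \eqref{defF}. Each of $F_k$ and $F_k^{-1}$ has the form $1+cG_\nu$, which proves (i) and (iii).
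\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:inner}]
Apply Proposition~\ref{PROP:gauge} with $Y=2\D\setminus E$ and $\eps=1/100$. Let $\chi:\HH\to Y$ be a universal covering map with $\chi(1)=1/2$, and put $G=\chi\circ H$ and $S=G/2$. As $\chi$ is bounded, $|G'|\lesssim|H'|/\Re H$. Hence the positive powers of $S$ lie in $X$ by \eqref{little}. Lemma~\ref{LEM:punctures} takes care of the negative powers and of the bound on $1/S$. Proposition~\ref{PROP:bounded} gives $[S]\cap H^\infty\subset SH^\infty$.

It remains to show that $S$ is inner. For $1\le r<2$, the domain $r^{-1}Y$ is admissible. Lemma~\ref{LEM:exit}, applied to $G/r$, shows that almost every path from the origin reaches $\{|G|=r\}$ before it is killed. The Poisson integral of the boundary values of $|G|^2$ is a bounded harmonic majorant of $|G|^2$, so optional stopping gives $\|G\|_{H^2}\ge r$. Letting $r\to2$, we obtain $\|S\|_{H^2}=1$. Since $|S|<1$ in $\D$, the function $S$ is inner. It has no zeros and $S(0)=1/4$, so it is singular and non-constant. In particular $1\notin SH^\infty$, and $S$ is not cyclic.
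\end{proof}

\section{The convergent case}\label{SEC:dini}

\subsection{Bounded factors and truncations}
The first lemma holds for every weight in our class.

\begin{lemma}\label{LEM:BS}
If $f\in X$, $\varphi\in H^\infty$ and $\varphi f\in X$, then $\varphi f\in[f]$.
\end{lemma}

\begin{proof}
For $0<r<1$, put $h_r(z)=\varphi(rz)f(z)$. The Taylor polynomials of $\varphi(rz)$ converge in $C^1(\cD)$, so $h_r\in[f]$. Also $h_r\to\varphi f$ pointwise as $r\to1$. Since $[f]$ is weakly closed, it suffices to bound $\|h_r\|$ uniformly. Write $t=1-|z|$ and $s=1-r|z|\ge t$. Then
\[
 h_r'(z)=\varphi(rz)f'(z)+r\varphi'(rz)\bigl(f(z)-f(rz)\bigr)+r\bigl((\varphi f)'-\varphi f'\bigr)(rz).
\]
As $w(t)/t$ is nonincreasing, the first and third terms are $O(w(t)/t)$. So is the second, because $|\varphi'(rz)|\lesssim1/s$ and $|f(z)-f(rz)|\lesssim(s-t)w(t)/t$.
\end{proof}

\begin{lemma}[Truncation lemma]\label{LEM:truncation}
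Suppose that $I(w)<\infty$, and let $f_1,\ldots,f_m\in X$. There are $\varphi_n\in X\cap H^\infty$ such that $\varphi_n\to1$ in $X$ and, for each $j$,
\[
 \varphi_nf_j\in X\cap H^\infty,\qquad\varphi_n^2f_j\to f_j\ \text{ weakly in }X.
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $w$ and on the $f_j$, but not on $n$. Extend $w$ by $w(s)=w(1)$ for $s>1$, and put
\[
 \Theta(t)=\int_t^\infty\frac{w(s)^2}{s^2}\,ds,\qquad0<t\le1.
\]
The hypothesis implies $w(0+)=0$. Fubini's theorem and the inequality $w(tx)\le x^{1-\delta}w(t)$, valid for $x\ge1$, give
\begin{equation}\label{theta}
 \int_0^1\Theta(t)\,dt=I(w)+w(1)^2<\infty,\qquad
 \frac{t\Theta(t)}{w(t)}\le\int_1^\infty\frac{w(tx)}{x^{1+\delta}}\,dx\xrightarrow[t\to0]{}0.
\end{equation}

\step{1}{Correcting a subharmonic function}
Let
\[
 U_n=\frac12\log\Bigl(1+\frac1{n^2}\sum_j|f_j|^2\Bigr).
\]
The function $\log(1+|x|^2)$ on $\mathbb R^{2m}$ has bounded derivatives of orders one and two, and the $f_j$ are harmonic. Hence
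\[
 |\nabla U_n|\lesssim\frac1n\sum_j|f_j'|,\qquad|\Delta U_n(\zeta)|\lesssim\frac{w(1-|\zeta|)^2}{n^2(1-|\zeta|)^2}.
\]
With $dA$ denoting area measure, define the weighted Cauchy transform
\[
 J_n(z)=\frac1{2\pi}\int_\D\Bigl(\frac{1-|\zeta|^2}{1-\bar\zeta z}\Bigr)^2\frac{\Delta U_n(\zeta)}{z-\zeta}\,dA(\zeta).
\]
For $t=1-|z|$, we have $1-|\zeta|\le t+|z-\zeta|\le2|1-\bar\zeta z|$. Polar coordinates centred at $z$ therefore give
\begin{equation}\label{Jbound}
 |J_n(z)|\lesssim\frac1{n^2}\int_0^2\frac{w(t+s)^2}{(t+s)^2}\,ds\le\frac{\Theta(t)}{n^2}.
\end{equation}
The function $J_n$ is continuous. The squared factor in its kernel is analytic in $z$ and equals one at $z=\zeta$. Thus $\bar\partial J_n=\frac12\Delta U_n=\bar\partial(2\partial U_n)$ in the sense of distributions, and $2\partial U_n-J_n$ is analytic. Let $g_n$ be its primitive with $g_n(0)=U_n(0)$. Then $2\partial(U_n-\Re g_n)=J_n$, that is, $|\nabla(U_n-\Re g_n)|=|J_n|$. From \eqref{theta} and \eqref{Jbound} we obtain
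\begin{equation}\label{corrected}
 |U_n-\Re g_n|\lesssim1,\qquad|g_n'(z)|\le\frac{\gamma(z)}n\cdot\frac{w(1-|z|)}{1-|z|},
\end{equation}
where $\gamma$ is bounded, independent of $n$, and tends to zero as $|z|\to1$.

\step{2}{Taking exponentials}
Put $\varphi_n=e^{-g_n}$. By \eqref{corrected}, $|\varphi_n|\lesssim e^{-U_n}$, so $|\varphi_n|\lesssim1$ and $|\varphi_nf_j|\lesssim n$. Since $g_n(0)\to0$ and $|\varphi_n'|\lesssim|g_n'|$, we have $\varphi_n\in X$ and $\|\varphi_n-1\|\to0$. Moreover,
\[
 |(\varphi_nf_j)'|+|(\varphi_n^2f_j)'|\lesssim|f_j'|+n|g_n'|.
\]
Hence $\varphi_nf_j$ and $\varphi_n^2f_j$ form bounded sequences in $X$. They converge to $f_j$ pointwise, and therefore weakly.
\end{proof}

\subsection{Proof of Theorem \ref{THM:dini}}

\begin{proof}
We treat the two assertions in turn.

\step{1}{Invertible functions are cyclic}
Let $F,1/F\in X$, and apply Lemma~\ref{LEM:truncation} to $1/F$. The function $\varphi_n/F$ is bounded, and its product with $F$ is $\varphi_n\in X$. By Lemma~\ref{LEM:BS}, $\varphi_n\in[F]$. Letting $n\to\infty$ gives $1\in[F]$, so $F$ is cyclic.

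\step{2}{Invariant subspaces have index one}
Let $\M\ne\{0\}$ be closed and invariant, and let $k$ be the smallest order of vanishing at the origin among its elements. Choose $f=z^k(1+za)\in\M$, where $a\in X$. Then $f\notin z\M$. Every element of $\M$ is a constant multiple of $f$ plus a function $g=z^{k+1}b\in\M$, where $b\in X$. It suffices to show that $g/z\in\M$ for each such $g$. Observe that
\[
 g/z=bf-ag.
\]
Apply Lemma~\ref{LEM:truncation} to $a$, $b$, $f$, $g$ and $g/z$. Since $X\cap H^\infty$ is an algebra, $\varphi_n^2bf=(\varphi_nb)(\varphi_nf)$ lies in $X$. As $\varphi_n^2b$ is bounded, Lemma~\ref{LEM:BS} gives $\varphi_n^2bf\in[f]$. In the same way, $\varphi_n^2ag\in[g]$. Thus $\varphi_n^2g/z\in\M$, and the weak limit $g/z$ belongs to $\M$ as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAN} A.~B. Aleksandrov, J.~M. Anderson and A.~Nicolau, \emph{Inner functions, Bloch spaces and symmetric measures}, Proc. London Math. Soc. 79 (1999), 318--352.

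\bibitem{AFS} J.~M. Anderson, J.~L. Fern\'andez and A.~L. Shields, \emph{Inner functions and cyclic vectors in the Bloch space}, Trans. Amer. Math. Soc. 323 (1991), 429--448.

\bibitem{Bi} N.~Biehler, \emph{Shift invariant subspaces of large index in the Bloch space}, arXiv:2409.03562.

\bibitem{Bo} A.~Borichev, \emph{Invariant subspaces of given index in Banach spaces of analytic functions}, J. Reine Angew. Math. 505 (1998), 23--44.

\bibitem{BH} A.~Borichev and H.~Hedenmalm, \emph{Harmonic functions of maximal growth: invertibility and cyclicity in Bergman spaces}, J. Amer. Math. Soc. 10 (1997), 761--796.

\bibitem{BHV} A.~Borichev, H.~Hedenmalm and A.~Volberg, \emph{Large Bergman spaces: invertibility, cyclicity, and subspaces of arbitrary index}, J. Funct. Anal. 207 (2004), 111--160.

\bibitem{Br} L.~Brown, \emph{Invertible elements in the Dirichlet space}, Canad. Math. Bull. 33 (1990), 419--422.

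\bibitem{BK} L.~Brown and B.~Korenblum, \emph{Cyclic vectors in $A^{-\infty}$}, Proc. Amer. Math. Soc. 102 (1988), 137--138.

\bibitem{BS} L.~Brown and A.~L. Shields, \emph{Multipliers and cyclic vectors in the Bloch space}, Michigan Math. J. 38 (1991), 141--146.

\bibitem{Li} A.~Limani, \emph{Invertible non-cyclic functions in the little Bloch space}, arXiv:2610.26318.

\bibitem{LN} A.~Limani and A.~Nicolau, \emph{Shift invariant subspaces in the Bloch space}, arXiv:2306.14360.

\bibitem{Ri} S.~Richter, \emph{Invariant subspaces in Banach spaces of analytic functions}, Trans. Amer. Math. Soc. 304 (1987), 585--616.

\bibitem{RS} S.~Richter and A.~L. Shields, \emph{Bounded analytic functions in the Dirichlet space}, Math. Z. 198 (1988), 151--159.

\bibitem{Sm} W.~Smith, \emph{Inner functions in the hyperbolic little Bloch class}, Michigan Math. J. 45 (1998), 103--114.

\end{thebibliography}

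\end{document}
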